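\documentclass{amsart}
\usepackage{amsmath,amssymb,amscd}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Core}{\mathcal{C}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}

\begin{document}

\title[A bijection on cores and a facet of a simplex]{A bijection on core partitions and a facet of a simplex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Removing a runner from the abacus matches the $\ell$-cores of first part $k$ with the $(\ell-1)$-cores of first part at most $k$. Berg, Jones and Vazirani showed that on the root lattice this map is an explicit affine isometry. We give a short, self-contained proof, using coordinates in which the map is $(b_1,\dots,b_{\ell-1},0)\mapsto(b_1,\dots,b_{\ell-1})$. Their results on Coxeter length, reduced expressions and the Lapointe--Morse correspondence follow in a few lines each.
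\end{abstract}

\maketitle

\section{Introduction}

An $\ell$-core can be recorded as an abacus \cite{JK}, as a point of the root lattice of type $A_{\ell-1}$ \cite{GKS}, as a coset of the symmetric group in the affine symmetric group, or as a partition with parts less than $\ell$ \cite{LM}. A map between cores therefore has a description in each of these settings.

Berg and Vazirani \cite{BV} used the abacus to define a bijection $\Phi_\ell^k$ from the $\ell$-cores of first part $k$ to the $(\ell-1)$-cores of first part at most $k$. The main theorem of Berg, Jones and Vazirani \cite[Theorem 4.1.1]{BJV} is a formula for $\Phi_\ell^k$ on the root lattice, which shows that it is an affine isometry. They also proved that $\Phi_\ell^k$ lowers Coxeter length by $k$, and that it erases the first column of the associated bounded partition. Beazley, Nichols, Park, Shi and Youcis \cite{BNPSY} developed a type $C$ analogue, with an argument by alcove walks that they note adapts to type $A$.

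The proofs in \cite{BJV} represent a core by a vector with sum $0$. Our idea is to use vectors with sum $-k$ on both sides of the bijection. The cores of first part at most $k$ then fill a lattice simplex, and those of first part exactly $k$ fill one of its facets. The map $\Phi_\ell^k$ forgets the coordinate that vanishes on this facet. This gives bijectivity, the supporting hyperplane and the isometry at once. It replaces both the construction of an inverse map and the bead-moving argument of \cite[Proposition 3.2.13]{BJV}. The final conversion back to sum $0$ is the same rebalancing step as in \cite{BJV}, and we claim nothing new for that step. A second observation, Proposition~\ref{p:code}, yields both the drop in length and the result on bounded partitions, without the row-by-row auxiliary abaci of \cite[Lemma 5.1.2]{BJV}.

Our tools have earlier sources, although we prove what we need about them. The words of Section~\ref{s:words} are, up to normalization, the extended offset sequences of Lam, Lapointe, Morse and Shimozono \cite{LLMS}; see also \cite[Section 8]{BMPS}. The closest antecedent of the simplex is due to Constantin, Houston-Edwards and Kaplan \cite[Section 3]{CHK}. They identify the cores with a given number of parts with the lattice points of a simplex, which is our facet up to transposition and sign. They then show by counting that the two sides of the Berg--Vazirani bijection have equal size. Using the same sum $-k$ for every core of first part \emph{at most} $k$ is what lets us identify the map itself.

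\subsection{Organization}
Section~\ref{s:def} defines the map and encodes cores by words. Section~\ref{s:lattice} reads the first part and the Coxeter length of a core from its word. Section~\ref{s:main} proves the main result, Theorem~\ref{t:main}, which depends only on Lemmas~\ref{l:word} and~\ref{l:simplex}, and then treats reduced expressions. Section~\ref{s:lm} treats bounded partitions.

\section{Definitions, notation and the map $\Phi_\ell^k$}\label{s:def}

\subsection{Preliminaries}
Let $\ell\ge1$ and $k\ge0$. An \emph{$\ell$-core} is a partition with no hook length divisible by $\ell$. We write $\Core_\ell^k$ and $\Core_\ell^{\le k}$ for the sets of $\ell$-cores $\lambda$ with $\lambda_1=k$ and $\lambda_1\le k$, respectively. The empty partition has $\lambda_1=0$.

Draw a partition in English notation and follow its boundary from southwest to northeast, starting with an infinite vertical ray and ending with an infinite horizontal ray. Call the vertical steps \emph{beads} and the horizontal steps \emph{gaps}, and number the steps consecutively from any origin. This identifies partitions with two-sided sequences, taken up to shift, that have only beads far to the left and only gaps far to the right. The row of a bead has one box for each earlier gap. The box given by a gap at $p$ and a bead at $q>p$ has hook length $q-p$, because the steps between them count its arm and leg.

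The \emph{abacus} places step $r\ell+j$, where $1\le j\le\ell$, at level $r$ of the $j$th \emph{runner}. Thus a runner is a residue class of positions modulo $\ell$. For $\va\in\Z^\ell$, let $\pi(\va)$ be the partition whose $j$th runner has beads exactly at the levels $r\le a_j$. Let $V_\ell\subset\R^\ell$ be the space of vectors with sum $0$, and let $\Lambda_\ell=V_\ell\cap\Z^\ell$ be the root lattice.

\begin{definition}[\cite{BV}]
Let $\ell\ge2$ and let $\lambda$ be an $\ell$-core. The partition $\Phi_\ell(\lambda)$ is obtained by deleting the runner that contains the last bead, keeping the other steps in order. The restriction of $\Phi_\ell$ to $\Core_\ell^k$ is denoted $\Phi_\ell^k$.
\end{definition}

\subsection{Words and windows}\label{s:words}

\begin{definition}
An \emph{$\ell$-word} is a sequence of integers $(a_n)_{n\in\Z}$ with $a_{n+\ell}=a_n-1$, taken up to shift of the indices. A \emph{window} is a vector formed by $\ell$ consecutive letters.
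\end{definition}

Each runner of a word reads $\dots,2,1,0,-1,-2,\dots$, and each $\va\in\Z^\ell$ is a window of exactly one word. Moving a window one step to the left applies the map
\[
\psi_\ell(a_1,\dots,a_\ell)=(a_\ell+1,a_1,\dots,a_{\ell-1}),
\]
which raises the sum by $1$. Hence \emph{a word has exactly one window of each integer sum}.

\begin{lemma}\label{l:word}
Reading nonnegative letters as beads and negative letters as gaps is a bijection from $\ell$-words to $\ell$-cores. It sends the word with window $\va$ to $\pi(\va)$.
\end{lemma}

\begin{proof}
Since hook lengths are the differences $q-p$, a partition is an $\ell$-core exactly when no gap precedes a bead on the same runner. This holds exactly when each runner can be labeled $\dots,1,0,-1,\dots$ with the required signs. The labeling is unique, since $0$ must go on the last bead of the runner. Finally, $a_{r\ell+j}=a_j-r$ is nonnegative exactly when $r\le a_j$.
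\end{proof}

Write $\omega_s(\lambda)$ for the window of sum $s$ in the word of $\lambda$; the number of runners will be clear from context. Each $\omega_s$ is a bijection from the $\ell$-cores to the vectors in $\Z^\ell$ with sum $s$. In particular $\pi$ is a bijection from $\Lambda_\ell$ to the $\ell$-cores, and
\begin{equation}\label{e:slide}
\pi^{-1}=\omega_0=\psi_\ell^{\,t}\circ\omega_{-t}\qquad\text{for every }t\in\Z.
\end{equation}

\begin{example}\label{x:word}
Let $\ell=4$ and $\va=(-2,2,1,-1)$. With $\bar d$ standing for $-d$, the word is
\[
\cdots\ 0\ \mathbf{4}\ 3\ 1\quad \bar1\ \mathbf{3}\ 2\ 0\quad
\underbrace{\bar2\ \mathbf{2}\ 1\ \bar1}_{\omega_0}\quad
\bar3\ \mathbf{1}\ \underbrace{0\ \bar2\quad \bar4\ \mathbf{0}}_{\omega_{-6}}\ \bar1\ \bar3\ \cdots
\]
Counting the negative letters before each nonnegative one gives $\pi(\va)=(6,4,4,2,2,1,1,1)$. As in every word, the last bead is the last zero. Its runner is shown in bold.
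\end{example}

\section{Cores, lattice points and the action of $\widetilde{S_\ell}$}\label{s:lattice}

\subsection{Cores with bounded first part fill a simplex}
Let
\[
\Delta_\ell^k=\{\vb\in\Z^\ell:\ b_1,\dots,b_\ell\le0,\ \ b_1+\dots+b_\ell=-k\}.
\]

\begin{lemma}\label{l:simplex}
In the word of an $\ell$-core $\lambda$, the window ending at the last zero has sum $-\lambda_1$. The map $\omega_{-k}$ is a bijection from $\Core_\ell^{\le k}$ onto $\Delta_\ell^k$, and it takes $\Core_\ell^k$ onto the facet $b_\ell=0$.
\end{lemma}

\begin{proof}
A window has no positive entry exactly when all later letters are negative, that is, when it ends at or after the last zero. If such a window has an entry $-d$, then the runner of that entry has exactly $d$ gaps up to the end of the window. There are $\lambda_1$ gaps before the last zero, so the first statement follows.

Consequently $\omega_{-k}(\lambda)$ ends $k-\lambda_1$ steps after the last zero. It has no positive entry exactly when $\lambda_1\le k$, and in that case it ends in $0$ exactly when $\lambda_1=k$.
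\end{proof}

\subsection{Coxeter length counts inversions}\label{s:length}
This subsection is not needed for the main theorem. For $\ell\ge2$, the affine symmetric group $\widetilde{S_\ell}=\Lambda_\ell\rtimes S_\ell$ acts on $\Lambda_\ell$. Its Coxeter generator $s_j$ interchanges $a_j$ and $a_{j+1}$ for $1\le j<\ell$, and
\[
s_0(\va)=(a_\ell+1,a_2,\dots,a_{\ell-1},a_1-1).
\]
The core $\lambda=\pi(\va)$ indexes the coset of $S_\ell$ formed by the elements that send $0$ to $\va$. A \emph{reduced expression for $\lambda$} is a reduced expression for the minimal element of this coset. Equivalently, it is a shortest sequence of generators which, applied from left to right, takes $\va$ to $0$. Its length is denoted $l_\ell(\lambda)$. For $\ell=1$ the group is trivial and the only core is $\emptyset$.

On the word $(a_n)$, every $s_j$, including $s_0$, acts by exchanging two adjacent runners: it swaps $a_n$ and $a_{n+1}$ for all $n\equiv j \pmod \ell$. Call this exchange a \emph{descent} if $a_j<a_{j+1}$.

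\begin{definition}
The \emph{code} of an $\ell$-core $\lambda$ is the partition $c(\lambda)=(c_1,\dots,c_\ell)$, where $c_r$ is the number of negative letters before the $r$th zero from the right in the word of $\lambda$. In particular $c_1=\lambda_1$.
\end{definition}

The formula below is \cite[Proposition 3.2.8]{BJV} in our notation. We prove it by the usual inversion count; compare \cite{BB}.

\begin{proposition}\label{p:length}
We have $l_\ell(\lambda)=|c(\lambda)|$. The reduced expressions for $\lambda$ are the sequences of descents leading from $\lambda$ to $\emptyset$.
\end{proposition}

\begin{proof}
The size $|c|$ counts the pairs formed by a negative letter and a later zero. If $a_j=a_{j+1}$, then $s_j$ fixes the word. Otherwise it reverses just the adjacent pairs $(a_j-r,a_{j+1}-r)$ for $r\in\Z$, and exactly one of these consists of a zero and a negative letter. So $|c|$ falls by $1$ if $a_j<a_{j+1}$ and rises by $1$ if $a_j>a_{j+1}$. A nonempty core has a gap immediately followed by a bead, and hence has a descent. Since $|c(\emptyset)|=0$, both claims follow.
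\end{proof}

\section{The bijection $\Phi_\ell^k$ forgets a zero coordinate}\label{s:main}

From now on $\ell\ge2$. Let $P:\R^\ell\to\R^{\ell-1}$ forget the last coordinate.

\subsection{The bijection on the root lattice}

\begin{theorem}\label{t:main}
The map $\Phi_\ell^k$ is a bijection from $\Core_\ell^k$ to $\Core_{\ell-1}^{\le k}$, and the diagram
\[
\begin{CD}
\Core_\ell^k @>{\omega_{-k}}>> \Delta_{\ell-1}^k\times\{0\}\\
@V{\Phi_\ell^k}VV @VV{P}V\\
\Core_{\ell-1}^{\le k} @>{\omega_{-k}}>> \Delta_{\ell-1}^k
\end{CD}
\]
commutes. If $\va\in\Lambda_\ell$ and $\pi(\va)\in\Core_\ell^k$, then
\begin{equation}\label{e:main}
\pi^{-1}\circ\Phi_\ell^k\circ\pi(\va)=\psi_{\ell-1}^{\,a_i}(a_1,\dots,a_{i-1},a_{i+1},\dots,a_\ell),
\end{equation}
where $i$ is the largest index at which $\va$ attains its maximum.
\end{theorem}

\begin{proof}
Let $\lambda=\pi(\va)\in\Core_\ell^k$, and delete the runner of the last zero from its word. What remains is an $(\ell-1)$-word whose beads and gaps are those of $\mu=\Phi_\ell^k(\lambda)$. By Lemma~\ref{l:word}, $\mu$ is an $(\ell-1)$-core and this is its word. Each window of $\lambda$ loses one letter and becomes a window of $\mu$. We apply this to two windows.

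By Lemma~\ref{l:simplex}, the window $\omega_{-k}(\lambda)$ loses its final $0$. Its sum is unchanged, so it becomes $\omega_{-k}(\mu)$. The same lemma now gives $\mu\in\Core_{\ell-1}^{\le k}$, and the diagram commutes. The other three arrows are bijections, so $\Phi_\ell^k$ is one too.

The window $\va$ loses $a_i$, because the zero of the $j$th runner is at position $\ell a_j+j$, and this is largest for $j=i$. So $\va$ becomes the window of $\mu$ with sum $-a_i$, and \eqref{e:slide} gives \eqref{e:main}.
\end{proof}

\begin{corollary}
Let $i\in\{1,\dots,\ell\}$ be congruent to $k$ modulo $\ell$, and let
\[
H_\ell^k=\{\mathbf{x}\in V_\ell: x_i=\lceil k/\ell\rceil\}.
\]
Then $\pi^{-1}(\Core_\ell^k)\subseteq H_\ell^k$, and $\pi^{-1}\circ\Phi_\ell^k\circ\pi$ is the restriction of
\[
\psi_{\ell-1}^{\,k}\circ P\circ\psi_\ell^{-k}:H_\ell^k\longrightarrow V_{\ell-1}.
\]
This map is a bijective affine isometry, and it takes $H_\ell^k\cap\Lambda_\ell$ onto $\Lambda_{\ell-1}$.
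\end{corollary}

\begin{proof}
The expression for the map comes from the diagram and \eqref{e:slide}. Since $k+\ell=\ell\lceil k/\ell\rceil+i$, the last coordinate of $\psi_\ell^{-k}(\mathbf{x})$ is $x_i-\lceil k/\ell\rceil$. Thus $\psi_\ell^{-k}$ takes $H_\ell^k$ onto the set of real vectors with sum $-k$ and last coordinate $0$. This set contains $\omega_{-k}(\Core_\ell^k)$, and $P$ maps it isometrically onto the vectors in $\R^{\ell-1}$ with sum $-k$. The powers of $\psi_\ell$ and $\psi_{\ell-1}$ are coordinate permutations followed by integer translations. So each of the three factors is an isometry that matches integer points with integer points.
\end{proof}

\begin{example}
In Example~\ref{x:word} we have $k=6$ and $i=2$. Deleting the bold letters leaves
\[
\cdots\ 0\ 3\ 1\quad \bar1\ \underbrace{2\ 0\quad \bar2}_{\omega_0}\ 1\ \bar1\quad
\bar3\ \underbrace{0\ \bar2\quad \bar4}_{\omega_{-6}}\ \bar1\ \bar3\ \cdots,
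\]
the word of the $3$-core $(4,2,1,1)$. The window $(0,-2,-4,0)$ has become $(0,-2,-4)$, and the new root lattice point is $\psi_3^2(-2,1,-1)=(2,0,-2)$.
\end{example}

\subsection{The bijection on reduced expressions}

\begin{proposition}\label{p:code}
If $\lambda\in\Core_\ell^k$ has code $(k,c_2,\dots,c_\ell)$, then $\Phi_\ell^k(\lambda)$ has code $(c_2,\dots,c_\ell)$. In particular, $l_{\ell-1}(\Phi_\ell^k(\lambda))=l_\ell(\lambda)-k$.
\end{proposition}

\begin{proof}
The deleted zero is the last zero. The deleted negative letters all come after it, so none of them is counted by any $c_r$. The length is given by Proposition~\ref{p:length}.
\end{proof}

The \emph{canonical} reduced expression of \cite{LM,BJV} uses, at each stage, the descent that shortens the bottom row. For that expression, the next result is proved in \cite[Section 4.2]{BJV}.

\begin{proposition}
In any reduced expression for $\lambda\in\Core_\ell^k$, exactly $k$ descents shorten the first row. The others, relabeled as exchanges among $\ell-1$ runners, form a reduced expression for $\Phi_\ell^k(\lambda)$. If the first expression is canonical, then so is the second.
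\end{proposition}

\begin{proof}
Follow the runner $R$ of the last zero through the exchanges. A descent never swaps two zeros, so $R$ holds the last zero throughout. A descent that does not move $R$ fixes $c_1$, and it is still a descent when $R$ is deleted. A descent that moves $R$ has no effect once $R$ is deleted. By Proposition~\ref{p:code} it fixes $c_2,\dots,c_\ell$, so it lowers $c_1$ by $1$. With Proposition~\ref{p:length}, this proves the first two claims.

The canonical descent swaps the first bead that follows a gap with the gap just before it. If it does not move $R$, then both steps survive the deletion of $R$, and the bead is still the first one that follows a gap.
\end{proof}

\section{Relation with bounded partitions}\label{s:lm}

\subsection{The bijection under the Lapointe--Morse correspondence}
For an $\ell$-core $\kappa$, Lapointe and Morse \cite{LM} define $\rho_\ell(\kappa)$ by letting its $t$th part be the number of boxes in row $t$ of $\kappa$ with hook length less than $\ell$. Write $tr$ for transposition, and let $\Upsilon_\ell^k$ erase the first column of a partition. It is a bijection from the partitions with exactly $k$ parts, all less than $\ell$, to those with at most $k$ parts, all less than $\ell-1$. Its inverse adds a column of height $k$.

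The second identity below is \cite[Theorem 5.1.3]{BJV}. The first is known in the language of affine permutations; see \cite{LLMS}.

\begin{theorem}
Every $\ell$-core $\lambda$ satisfies $\rho_\ell(\lambda^{tr})=c(\lambda)^{tr}$. For $\lambda\in\Core_\ell^k$ we have
\[
\rho_{\ell-1}\bigl(\Phi_\ell^k(\lambda)^{tr}\bigr)=\Upsilon_\ell^k\bigl(\rho_\ell(\lambda^{tr})\bigr).
\]
\end{theorem}

\begin{proof}
Let $p$ be the position of the $t$th gap of $\lambda$. Since $p+\ell$ is also a gap, the boxes of column $t$ with hook length less than $\ell$ correspond to the beads among the positions $p+1,\dots,p+\ell$. A runner has a bead among these positions exactly when its zero comes after $p$. So the number of such boxes is $\#\{r:c_r\ge t\}$. This proves the first identity, and the argument is also valid with one runner. The second identity is then the transpose of Proposition~\ref{p:code}.
\end{proof}

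\begin{example}
The core of Example~\ref{x:word} has code $(6,4,1,0)$, and its image has code $(4,1,0)$. The Coxeter length falls from $11$ to $5$, and the bounded partition $(3,2,2,2,1,1)$ becomes $(2,1,1,1)$.
\end{example}

\begin{remark}
We have not used the theorem of \cite{LM} that $\rho_\ell$ is a bijection onto the partitions with parts less than $\ell$. It follows from the above. By Theorem~\ref{t:main}, Proposition~\ref{p:code} and induction on $\ell$, the code is a bijection from the $\ell$-cores to the partitions with at most $\ell-1$ nonzero parts, and it remains only to transpose.
\end{remark}

\begin{thebibliography}{BNPSY}

\bibitem[BB]{BB}
A. Bj\"orner and F. Brenti, \emph{Affine permutations of type $A$}, Electron. J. Combin. \textbf{3} (1996), no.~2, R18.

\bibitem[BJV]{BJV}
C. Berg, B. Jones and M. Vazirani, \emph{A bijection on core partitions and a parabolic quotient of the affine symmetric group}, J. Combin. Theory Ser. A \textbf{116} (2009); arXiv:0804.1380. Result numbers refer to the arXiv version.

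\bibitem[BMPS]{BMPS}
J. Blasiak, J. Morse, A. Pun and D. Summers, \emph{Catalan functions and $k$-Schur positivity}, J. Amer. Math. Soc. \textbf{32} (2019); arXiv:1804.03701.

\bibitem[BNPSY]{BNPSY}
E. Beazley, M. Nichols, M. H. Park, X. Shi and A. Youcis, \emph{Bijective projections on parabolic quotients of affine Weyl groups}, J. Algebraic Combin. \textbf{41} (2015); arXiv:1212.0771.

\bibitem[BV]{BV}
C. Berg and M. Vazirani, \emph{$(\ell,0)$-Carter partitions, their crystal-theoretic behavior and generating function}, Electron. J. Combin. \textbf{15} (2008); arXiv:0712.2075.

\bibitem[CHK]{CHK}
H. Constantin, B. Houston-Edwards and N. Kaplan, \emph{Numerical sets, core partitions, and integer points in polytopes}, arXiv:1509.06077.

\bibitem[GKS]{GKS}
F. Garvan, D. Kim and D. Stanton, \emph{Cranks and $t$-cores}, Invent. Math. \textbf{101} (1990), 1--17.

\bibitem[JK]{JK}
G. James and A. Kerber, \emph{The representation theory of the symmetric group}, Addison-Wesley, 1981.

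\bibitem[LLMS]{LLMS}
T. Lam, L. Lapointe, J. Morse and M. Shimozono, \emph{Affine insertion and Pieri rules for the affine Grassmannian}, Mem. Amer. Math. Soc. \textbf{208} (2010), no.~977; arXiv:math/0609110.

\bibitem[LM]{LM}
L. Lapointe and J. Morse, \emph{Tableaux on $k+1$-cores, reduced words for affine permutations, and $k$-Schur expansions}, J. Combin. Theory Ser. A \textbf{112} (2005); arXiv:math/0402320.

\end{thebibliography}

\end{document}
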